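# A short proof of well-posedness for the dNLS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams proved that the $j$th equation of the dNLS hierarchy, $j\ge2$, is locally well-posed in $\hat H^s_r(\mathbb R)$ for $1<r\le2$, $s\ge\frac12+\frac{j-1}{r'}$, and in $M^s_{2,p}(\mathbb R)$ for $2\le p<\infty$, $s\ge\frac j2$. We give one elementary proof of both results, endpoints included. All nonlinear terms are estimated together, using Hölder's inequality and a bound for the area of a planar set. The algebraic part reduces to a closed formula for the cubic symbol. The proof also covers the Fourier amalgam spaces between the two scales and shows that the solution map is real analytic.

## 1. Introduction

The derivative nonlinear Schrödinger (dNLS) equation
$$i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u)$$
is the first in a sequence of Hamiltonian equations of orders $2,4,6,\dots$, called the dNLS hierarchy. Its low regularity theory usually starts from the mutually inverse gauge transformations
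$$\mathcal G_\pm u=e^{\pm i\theta}u,\qquad \theta(x)=\int_{-\infty}^x|u(y)|^2\,dy .$$
Adams [1] showed that $\mathcal G_-$ removes, from every equation of the hierarchy, the cubic terms in which $\bar u$ is not differentiated. He then proved local well-posedness in Fourier–Lebesgue and modulation spaces, building on his estimates for the NLS hierarchy [2].

We give a shorter, self-contained proof of this theorem. We sort the nonlinear interactions by the parameter
$$\Lambda\sim1+(\text{largest frequency})^{j-1}\cdot(\text{diameter of the set of frequencies}).$$
On the Fourier side, each piece satisfies an $L^\infty$ estimate that loses $\log(2\Lambda)$ and an $L^2$ estimate that gains a power of $\Lambda$. By Hölder's inequality a gain survives in every $L^q$ with $2\le q<\infty$, so the pieces can be summed at the endpoint regularity.

### 1.1. Notation and function spaces

Throughout, $j\ge2$, $m=2j$, $D=-i\partial_x$ and $\langle x\rangle=1+|x|$. We fix $2\le q\le p<\infty$ and put
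$$s_q=\frac12+\frac{j-1}q .$$
Implicit constants may depend on $j,p,q,s$. For a function $F$ of $\xi$, or of $(\xi,\tau)$, let
$$\|F\|_E=\Big(\sum_{\nu\in\mathbb Z}\|1_{[\nu,\nu+1)}(\xi)F\|_{L^q}^p\Big)^{1/p}.$$
The data and solution spaces have the norms
$$\|f\|_{E^s}=\|\langle\xi\rangle^s\hat f\|_E,\qquad \|v\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau+\xi^m\rangle^b\hat v\|_E .$$
We write $X^{s,b}_T$ for the space of restrictions to $|t|\le T$. The $E^s$ are Fourier amalgam spaces. With equivalent norms,
$$E^s=\hat H^s_r\quad\text{if }p=q=r',\qquad E^s=M^s_{2,p}\quad\text{if }q=2.$$

Since $q\le p$, we have
$$\|F\|_E\le\|F\|_{L^q}\le\lambda^{1/q-1/p}\|F\|_E,\tag{1.1}$$
where the second inequality requires the $\xi$-support of $F$ to lie in $\lambda$ of the intervals $[\nu,\nu+1]$. For $s\ge\frac12$, Hölder's inequality gives
$$\|f\|_{H^{1/(2p)}}+\|\langle\xi\rangle^{-1/2}\hat f\|_{L^1}\lesssim\|f\|_{E^s}.\tag{1.2}$$
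Hölder's inequality in $\tau$ and dominated convergence give $X^{s,b}\subset C_b(\mathbb R;E^s)$ for $b>1/q'$. Finally, translations are uniformly bounded on $E$, so $E*L^1\subset E$.

### 1.2. Organisation of the paper

Section 2 treats the hierarchy and the gauge transformation. Section 3 states the results and compares them with earlier work. Section 4 recalls the linear estimates, Section 5 proves the multilinear estimate, and Section 6 concludes. Appendix A checks the cubic formula against the known equations.

## 2. Description of the dNLS hierarchy

### 2.1. The hierarchy equations

Define
$$W_0=\bar u,\qquad W_{l+1}=DW_l+\frac u2\sum_{a=0}^lW_aW_{l-a}.$$

**Definition.** The *$j$th dNLS hierarchy equation* is
$$\partial_tu=\partial_xG(u),\qquad G=\frac{\delta H}{\delta\bar u},\qquad H=\int uW_{m-1}\,dx.\tag{2.1}$$

This is the equation of [1, Section 2.1], which follows [17]. The densities $Y_l$ used there are related to ours by $W_l=-2^{l+1}iY_l$.

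A *differential polynomial* is a polynomial without constant term in $u$, $\bar u$ and their $x$-derivatives. The *weight* of a monomial is its number of derivatives plus half its number of factors. Its *charge* is the number of unconjugated factors minus the number of conjugated ones. By induction, $W_l$ has weight $l+\frac12$ and charge $-1$. Hence $G$ has weight $m-\frac12$ and charge $1$.

The cubic part of a differential polynomial of charge $1$ has the form $\sum c_\alpha D^{\alpha_1}u\,\overline{D^{\alpha_2}u}\,D^{\alpha_3}u$. It is determined by its *cubic symbol*, which is $\sum c_\alpha\xi_1^{\alpha_1}\xi_2^{\alpha_2}\xi_3^{\alpha_3}$ symmetrised in $\xi_1,\xi_3$. Put
$$\xi_0=\xi_1-\xi_2+\xi_3,\qquad \Phi=\xi_0^m-\xi_1^m+\xi_2^m-\xi_3^m,\qquad \Psi=\frac{\Phi}{2(\xi_1-\xi_2)(\xi_3-\xi_2)}.$$

**Lemma 2.1.**

1. *The linear part of $G$ is $-D^{m-1}u$ and its cubic symbol is $\Psi$. In particular, $\Psi$ is a polynomial.*
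2. *There is a real differential polynomial $Q$ of weight $m$ and charge $0$ with $2\operatorname{Re}(\bar u\,\partial_xG)=\partial_xQ$.*

*Proof.* The series $W=\sum_lz^lW_l$, in a real formal variable $z$, satisfies
$$(1-zD)W=\bar u+\tfrac z2uW^2.\tag{2.2}$$

(1) The linear part of $W$ is $(1-zD)^{-1}\bar u$, which gives the linear part of $G$. By (2.2) and integration by parts, the quartic part of $\int uW$ is
$$\frac z2\int\big((1+zD)^{-1}u\big)\,u\,\big((1-zD)^{-1}\bar u\big)^2dx .$$
Its derivative with respect to $\bar u$ has the symbol $z/\big((1+z\xi_0)(1+z\xi_1)(1+z\xi_2)\big)$. Symmetrising gives
$$\frac z2\,\frac{2+z(\xi_1+\xi_3)}{\prod_{l=0}^3(1+z\xi_l)}=\frac1{2z(\xi_1-\xi_2)(\xi_3-\xi_2)}\sum_{l=0}^3\frac{(-1)^l}{1+z\xi_l}.$$
Here we used $\xi_0+\xi_2=\xi_1+\xi_3$ and $\xi_1\xi_3-\xi_0\xi_2=(\xi_1-\xi_2)(\xi_3-\xi_2)$. The coefficient of $z^{m-1}$ is $\Psi$.

(2) Multiplying (2.2) by $\overline W$ and taking imaginary parts yields
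$$\operatorname{Im}(uW)=\partial_x\log\big(1-\tfrac z2|W|^2\big).$$
So $H$ has the real density $e=\operatorname{Re}(uW_{m-1})$. Modulo $x$-derivatives of differential polynomials,
$$0\equiv\partial_xe=2\operatorname{Re}\sum_l\frac{\partial e}{\partial(\partial_x^l\bar u)}\,\partial_x^{l+1}\bar u\equiv2\operatorname{Re}(G\,\partial_x\bar u)\equiv-2\operatorname{Re}(\bar u\,\partial_xG).$$
Thus $Q$ exists. Its reality, weight and charge follow because $\partial_x$ is injective on differential polynomials. ∎

### 2.2. The gauge transformation

We use the class of equations introduced in [1].

**Definition.** A *gauged dNLS equation* is an equation $i\partial_tv=D^mv+\mathcal N(v)$ in which $\mathcal N(v)$ is a linear combination of terms
$$\partial_x^{\alpha_1}v\;\partial_x^{\alpha_2}\bar v\;\partial_x^{\alpha_3}v\cdots\partial_x^{\alpha_{2k+1}}v,\qquad 1\le k\le m,\quad|\alpha|=m-k,\quad\alpha_2\ge1\text{ if }k=1.\tag{2.3}$$
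The conjugated factors are those with even index.

A function on $\mathbb R\times I$ is called *regular* if it lies in $C(I;H^m)\cap C^1(I;L^2)$. By the product rule, $\mathcal G_\pm$ preserve this class.

**Proposition 2.2.** *There is a gauged dNLS equation, with cubic symbol $-\xi_2\Psi$, such that a regular function $u$ solves (2.1) if and only if $v=\mathcal G_-u$ solves this equation.*

*Proof.* We have $D^lu=e^{i\theta}(D+|v|^2)^lv$. Since $-DG+Qu$ has charge $1$, the exponentials cancel in
$$\mathcal P(v):=e^{-i\theta}\big(-DG(u)+Q(u)u\big).$$
So $\mathcal P$ is a differential polynomial in $v$ of charge $1$ and weight $m+\frac12$, with linear part $D^mv$. Its monomials therefore have $2k+1$ factors and $m-k$ derivatives.

The cubic part of $\mathcal P$ has three sources.

- The cubic part of $-DG$ contributes $-\xi_0\Psi$.
- The cubic part of $(D+|v|^2)^mv$ contributes $\sum_{l<m}\xi_0^l\xi_3^{m-1-l}=(\xi_0^m-\xi_3^m)/(\xi_1-\xi_2)$.
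- The quadratic part of $\partial_xQ$ is $2\operatorname{Re}(-i\bar uD^mu)$, so $Qu$ contributes $-(\xi_1^m-\xi_2^m)/(\xi_1-\xi_2)$.

The last two add up to $\Phi/(\xi_1-\xi_2)=2(\xi_3-\xi_2)\Psi$, which symmetrises to $(\xi_0-\xi_2)\Psi$. The total is $-\xi_2\Psi$. This is divisible by $\xi_2$, so $i\partial_tv=\mathcal P(v)$ is a gauged dNLS equation.

Now let $u$ be regular and put $Z=\partial_tu-\partial_xG(u)$. Since $Q(u)\in W^{1,1}$ vanishes at $-\infty$, Lemma 2.1(2) gives $\partial_t\theta-Q=\int_{-\infty}^x2\operatorname{Re}(\bar uZ)$. Hence
$$i\partial_tv-\mathcal P(v)=e^{-i\theta}\Big(iZ+u\int_{-\infty}^x2\operatorname{Re}(\bar uZ)\,dy\Big).$$
The right side vanishes if $Z=0$. Conversely, if it vanishes, then $Z$ is $iu$ times a real function. Then $\operatorname{Re}(\bar uZ)=0$, and so $Z=0$. ∎

At the cubic level, the gauge transformation thus replaces the output frequency $\xi_0$ in the symbol $-\xi_0\Psi$ by $\xi_2$.

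### 2.3. Continuity of the gauge transformation

**Lemma 2.3.** *Let $s\ge\frac12$. The maps $\mathcal G_\pm$ are real analytic, and Lipschitz on bounded sets, both on $E^s$ and on $C([-T,T];E^s)$.*

*Proof.* It suffices to show that $\vartheta(x)=\int_{-\infty}^xf\bar g\,dy$ satisfies
$$\|\vartheta h\|_{E^s}\le C\|f\|_{E^s}\|g\|_{E^s}\|h\|_{E^s}.\tag{2.4}$$
Indeed, on either space the $l$th term of $\mathcal G_\pm u=\sum_l(\pm i\theta)^lu/l!$ then comes from a real $(2l+1)$-linear map of norm at most $C^l/l!$.

Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. The low-frequency part of $\vartheta$ is
$$\vartheta_0=\chi(D)\vartheta=\int w(y)1_{(y,\infty)}\,dy,\qquad w=\chi(D)(f\bar g),\qquad\|w\|_{L^1}\lesssim\|f\|_{L^2}\|g\|_{L^2}.$$
By M. Riesz's theorem [16], the Hilbert transform is bounded on $L^q(\mathbb R)$ for $1<q<\infty$. Equivalently, multiplication by $1_{(y,\infty)}$ is bounded for the norm $\|\hat h\|_{L^q}$, uniformly in $y$. So $\|\widehat{\vartheta_0h}\|_{L^q}\lesssim\|w\|_{L^1}\|\hat h\|_{L^q}$. Multiplication by $\vartheta_0$ moves frequencies by at most $1$. Applying the last bound to each unit frequency piece of $h$ therefore proves (2.4) for $\vartheta_0$.

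The Fourier transform of $\vartheta-\vartheta_0$ is $O\big(\langle\xi\rangle^{-1}|\widehat{f\bar g}(\xi)|\big)$. Let $\xi_1,\xi_2,\xi_3$ be the frequencies of $f,g,h$. Then
$$\frac{\langle\xi_0\rangle^s}{\langle\xi_1-\xi_2\rangle}\lesssim\frac{\langle\xi_3\rangle^s}{\langle\xi_1-\xi_2\rangle}+\frac{\langle\xi_1\rangle^s}{\langle\xi_2\rangle^{1/2}\langle\xi_3\rangle^{1/2}}+\frac{\langle\xi_2\rangle^s}{\langle\xi_1\rangle^{1/2}\langle\xi_3\rangle^{1/2}}.$$
This is clear if $|\xi_1-\xi_2|\le|\xi_3|$. Otherwise it holds because the left side is $\lesssim\langle\xi_1-\xi_2\rangle^{s-1/2}\langle\xi_3\rangle^{-1/2}$.

Each of the three terms is controlled by $E*L^1\subset E$ and (1.2). For the first we also use, with $\beta=1/(2p)$,
$$\iint\frac{|\hat f(\xi_1)\hat g(\xi_2)|}{\langle\xi_1-\xi_2\rangle}\le\iint\frac{\langle\xi_1\rangle^\beta|\hat f(\xi_1)|\,\langle\xi_2\rangle^\beta|\hat g(\xi_2)|}{\langle\xi_1-\xi_2\rangle^{1+\beta}}\lesssim\|f\|_{H^\beta}\|g\|_{H^\beta}.\qquad∎$$

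## 3. Statement of results

### 3.1. Prior work

For dNLS itself, Hayashi and Ozawa [11] used the gauge transformation to obtain well-posedness in $H^1$, and Takaoka [18] reached $H^{1/2}$. Grünrock [9] treated $\hat H^{1/2}_r$ for $1<r\le2$, and Guo, Ren and Wang [10] treated modulation spaces.

Hirayama, Ikeda and Tanaka [13] solved the fourth-order equation for small data in $H^1$. The theorem for all $j\ge2$ is due to Adams [1], who also showed that the flow is not $C^3$ below his thresholds. More recently, Chen, Chen and Wang [5] studied the third-order Kaup–Newell flow, which is not among the equations (2.1).

### 3.2. Main results

**Theorem 3.1.** *Let $j\ge2$, $2\le q\le p<\infty$ and $s\ge\frac12+\frac{j-1}q$. The $j$th dNLS hierarchy equation is locally well-posed in $E^s$. More precisely, there is $b>1/q'$, and for every $\rho>0$ there is $T>0$, such that the following hold on the ball $\|u_0\|_{E^s}<\rho$.*

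1. *There is exactly one $u\in C([-T,T];E^s)$ with $u(0)=u_0$ such that $\mathcal G_-u$ lies in $X^{s,b}_T$ and solves the equation of Proposition 2.2.*
2. *The map $u_0\mapsto u\in C([-T,T];E^s)$ is Lipschitz and real analytic.*
3. *If $u_0$ lies in the dense subspace $E^{s+m}$, then $u$ is a regular solution of (2.1).*

The choice $p=q=r'$ gives [1, Theorem 3.1], and $q=2$ gives [1, Theorem 3.3]. Uniqueness has the same meaning as there; see [1, Remark 3.4]. As in [1], the theorem follows from a result for all gauged equations.

**Theorem 3.2.** *Let $j,p,q,s$ be as above and fix a gauged dNLS equation. There is $b>1/q'$, and for every $\rho>0$ there is $T>0$, such that each $v_0$ with $\|v_0\|_{E^s}<\rho$ is the initial value of a unique solution $v\in X^{s,b}_T$. The map $v_0\mapsto v$ is Lipschitz and real analytic. If $v_0\in E^{s+m}$, then $v$ is regular.*

### 3.3. Discussion

The proof in [1] reduces the hardest cubic interactions to two trilinear estimates imported from [2], one for each scale of spaces. The other cubic interactions use bilinear estimates and a lower bound for the resonance function. The higher-order terms also need Fefferman–Stein, Kato smoothing and maximal function estimates, followed by complex interpolation. Section 5 replaces all of this, including the imported estimates.

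On the algebraic side, the formula for $\Psi$ replaces the two computations with binomial coefficients in [1, Section 2.2] and gives every cubic coefficient. We do not revisit the other results of [1], which concern ill-posedness, global existence and equations without cubic terms.

Our tools have well-known origins. The solution spaces follow Bourgain [3] and Grünrock [8]. Fourier amalgam spaces were brought into this subject by Forlano and Oh; see [7]. Estimating convolutions by Cauchy–Schwarz and the measure of a set, on dyadic blocks, is the method of Kenig, Ponce and Vega [14] and Tao [19]. Decomposing by the distance between frequencies is familiar from [20]. Related reductions to sublevel sets appear in [6] and, for Fourier–Lebesgue spaces including the exponent $\infty$, in [4].

Lemma 5.2 is the elementary fact behind the bilinear estimates for $u\bar v$ in [2, 9]. Interpolation between $r=2$ and $r$ near $1$ is used for the higher-order terms in [1]. The series expansion of the gauge factor follows [1, 12]. Riccati series such as (2.2) are classical, and Liao and Wegner [15] extract explicit terms of the NLS hierarchy from the corresponding recursion.

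The simplification comes from the parameter $\Lambda$ and from always pairing a conjugated with an unconjugated factor. With these choices, one argument covers all degrees and both scales.

## 4. Known estimates

We need only the standard linear estimates (compare [8]), and we include their proof. Let $U(t)=e^{-itD^m}$, and let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-1,1]$. For $0<\varepsilon<\frac1{2q}$ put
$$b=\frac1{q'}+\varepsilon,\qquad b'=-\frac1q+2\varepsilon.\tag{4.1}$$

**Lemma 4.1.** *For $0<T\le1$,*
$$\|\psi(t)U(t)f\|_{X^{s,b}}\lesssim\|f\|_{E^s},\qquad\Big\|\psi(t/T)\int_0^tU(t-t')g(t')\,dt'\Big\|_{X^{s,b}}\lesssim T^\varepsilon\|g\|_{X^{s,b'}}.$$

*Proof.* The first bound is immediate. For the second, conjugate by $U(t)$ and fix $\xi$. Writing $|g|_b=\|\langle\tau\rangle^b\hat g\|_{L^q}$ for functions of $t$, we must show $|\psi(t/T)\int_0^tg|_b\lesssim T^\varepsilon|g|_{b'}$. We have
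$$|h(\cdot/T)|_b\le T^{1/q'-b}|h|_b,\qquad|g(T\cdot)|_{b'}\le T^{b'-1/q'}|g|_{b'},\qquad1+b'-b=\varepsilon,$$
so rescaling reduces the claim to $T=1$.

Split $\hat g$ at $|\tau|=1$. The low part and its derivative are bounded pointwise by $C|g|_{b'}$. Its contribution is therefore compactly supported and bounded in $C^2$, which suffices. The high part has a primitive $h$ with $\hat h=1_{|\tau|>1}\hat g/(i\tau)$, and $|h(0)|\lesssim|h|_b\lesssim|g|_{b'}$. Young's inequality now bounds $|\psi\cdot(h-h(0))|_b$. ∎

## 5. Estimates leading to well-posedness

**Proposition 5.1.** *There is $\varepsilon=\varepsilon(j,p,q)>0$ such that, with $b,b'$ as in (4.1), $k,\alpha$ as in (2.3), $n=2k+1$ and $s\ge s_q$,*
$$\|\partial_x^{\alpha_1}v_1\,\partial_x^{\alpha_2}\bar v_2\cdots\partial_x^{\alpha_n}v_n\|_{X^{s,b'}}\lesssim\sum_{i=1}^n\|v_i\|_{X^{s,b}}\prod_{l\ne i}\|v_l\|_{X^{s_q,b}}.$$

We prove this for functions with bounded spatial frequencies. For general $v_i$, the product is then defined as the limit under spatial frequency truncation. In particular, it is local in time.

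### 5.1. Dyadic blocks and their slices

Write $\zeta_i=(\xi_i,\tau_i)$ and $\sigma_i=\tau_i+\xi_i^m$ for $0\le i\le n$. The index $0$ belongs to the output and counts as even. We work on
$$\Gamma=\{\zeta_0-\zeta_1+\zeta_2-\dots-\zeta_n=0\}.$$
Any $n$ of the $\zeta_i$ serve as coordinates on $\Gamma$, and all choices give the same measure. Let
$$d=\max_{a\text{ odd},\ c\text{ even}}|\xi_a-\xi_c|.$$

Given $L_0,\dots,L_n,M_0,\dots,M_n,\Lambda\in\{1,2,4,\dots\}$, let $N$ and $L$ be the largest and second largest entries of the list $L_1,\dots,L_n$. The corresponding *block* $B\subset\Gamma$ is defined by
$$L_i\le\langle\xi_i\rangle<2L_i,\qquad M_i\le\langle\sigma_i\rangle<2M_i,\qquad\Lambda\le\langle N^{j-1}d\rangle<2\Lambda .$$
The blocks partition $\Gamma$, and we consider only nonempty ones. Put $R=\Lambda N^{1-j}$, so that $\Lambda^2=R^2N^{m-2}$. On $B$,
$$|\xi_i-\xi_l|\le2d<4R\ \text{ for all }i,l,\qquad d\ge R/2\ \text{ if }\Lambda\ge2,\qquad L_0,R\lesssim N.\tag{5.1}$$

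Call $B$ *narrow* if $R\le N/8$ and *wide* otherwise. For a narrow block all $L_i$ are comparable to $N$. For a wide block $R\sim N$ and $\Lambda\sim N^j$.

On $B$ we have $\prod_{i\ge1}|\xi_i|^{\alpha_i}\lesssim\mu$, where
$$\mu=L_2N^{m-2}\quad\text{if }k=1,\qquad\mu=N^{m-k}\quad\text{if }k\ge2.$$
In both cases $\mu\le N^{m-k}$.

For $F_i\ge0$ define
$$T_B(F_1,\dots,F_n)(\zeta_0)=\int1_B\prod_{i=1}^nF_i(\zeta_i)\,d\zeta_2\cdots d\zeta_n ,$$
and let $\|T_B\|_q$ be the norm of $T_B:(L^q)^n\to L^q$. We normalise it by setting
$$A_q=\mu\Big(\frac{L_0}{L_1\cdots L_n}\Big)^{s_q}M_0^{-1/q}(M_1\cdots M_n)^{-1/q'}\,\|T_B\|_q .$$
The same formula defines $A_2$ and $A_\infty$, with $s_2=\frac j2$ and $s_\infty=\frac12$. By Hölder's inequality,
$$T_B(F_1,\dots,F_n)\le T_B(F_1^{q/2},\dots,F_n^{q/2})^{2/q}\;T_B(1,\dots,1)^{1-2/q}.$$
All exponents in $A_q$ are affine in $1/q$, so
$$A_q\le A_2^{2/q}A_\infty^{1-2/q}.\tag{5.2}$$

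Both factors will be estimated with the next lemma.

**Lemma 5.2.** *Let $a$ be odd and $c$ even, and fix $\zeta_i$ for all $i\ne a,c$. This fixes $\zeta_a-\zeta_c$, and in particular $h=\xi_a-\xi_c$. The resulting slice of $B$, parametrised by $\zeta_c\in\mathbb R^2$, has area*
$$\lesssim\frac{M_aM_c}{|h|\max(L_a,L_c)^{m-2}+\max(M_a,M_c)/\min(L_a,L_c,R)}.$$

*Proof.* For each $\xi_c$, the variable $\tau_c$ lies in a set of length $\lesssim\min(M_a,M_c)$. By (5.1), $\xi_c$ lies in a set of length $\lesssim\min(L_a,L_c,R)$. It remains to show that the latter set also has length
$$\lesssim\frac{\max(M_a,M_c)}{|h|\max(L_a,L_c)^{m-2}}.$$
This is clear if $L_a=L_c=1$, since then $|h|\le2$. Otherwise note that
$$\sigma_a-\sigma_c=\text{const}+(\xi_c+h)^m-\xi_c^m$$
is $O(\max(M_a,M_c))$ on $B$. Since $m$ is even, this function of $\xi_c$ is monotone. On $B$ its derivative has modulus
$$m|\xi_a^{m-1}-\xi_c^{m-1}|\gtrsim|h|(\xi_a^{m-2}+\xi_c^{m-2})\gtrsim|h|\max(L_a,L_c)^{m-2}.\qquad∎$$

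### 5.2. The $L^\infty$ estimate

**Lemma 5.3.** $A_\infty\lesssim\log(2\Lambda)$.

*Proof.* Permute the odd inputs among themselves, and likewise the even ones, so that $L_1$ and $L_2$ are the largest of their kind. Then $\max(L_1,L_2)=N$. Fix $\zeta_0$. By Lemma 5.2 for the pair $(1,2)$, the integral of $1_B$ over $\zeta_2$ is
$$\lesssim M_1M_2N^{2-m}\,\frac{1_{|h|\le2R}}{|h|+R\Lambda^{-2}},\qquad h=\xi_0-\xi_3+\xi_4-\dots-\xi_n .$$

We integrate this over $\zeta_3,\dots,\zeta_n$. Let $K=\max(L_0,L_3,\dots,L_n)$. If $L_i\sim K$ for some $i\ge3$, integrate first in $\xi_i$; the integral of the fraction is $\lesssim\log(2\Lambda)$. Otherwise $|h|\sim L_0=K$. In both cases
$$\|T_B\|_\infty\lesssim\log(2\Lambda)\,N^{2-m}\,\frac{L_3\cdots L_n}K\,M_1\cdots M_n .$$
It remains to check that
$$\mu N^{2-m}\,\frac{(L_0L_3\cdots L_n)^{1/2}}{K(L_1L_2)^{1/2}}\lesssim1.$$

If $k\ge2$, then $L_3\le L_1$ and $L_4\le L_2$, so the left side is at most $(K/N)^{k-2}\lesssim1$.

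If $k=1$, its square is $L_0L_2L_3/(K^2L_1)$. This is bounded because $L_0\le K$, $L_2\lesssim\max(L_1,K)$ and $L_3\le\min(L_1,K)$. ∎

### 5.3. The $L^2$ estimate

**Lemma 5.4.** *Define $\kappa$ by $\mu\|T_B\|_2=\kappa\,(R/N)^{k-2}(M_0\cdots M_n)^{1/2}$. Then*
$$\kappa\lesssim\Lambda^2M_0^{-1/2}\qquad\text{and}\qquad\kappa\lesssim(L/N)^{1/2}.$$

*Proof.* By Cauchy–Schwarz and (5.1),
$$\|T_B\|_2^2\le\|T_B\|_\infty\lesssim R^{2k}M_1\cdots M_n .$$
Since $N^{m-k}R^k=\Lambda^2(R/N)^{k-2}$, this is the first bound. If $\Lambda=1$, then $R\le1$ and so $L\sim N$, and the second bound follows from the first. Assume now that $\Lambda\ge2$.

At a point of $B$, choose $a$ odd and $c$ even with $|\xi_a-\xi_c|=d$. Group the other indices into $k$ odd–even pairs. The differences of all $k+1$ pairs sum to zero, so a second pair $(a',c')$ satisfies $|\xi_{a'}-\xi_{c'}|\ge d/k$. After splitting $B$ into boundedly many pieces, we may assume that the two pairs are the same at every point.

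Both pairs have difference $\gtrsim R$. By (5.1), each of them therefore contains an index $i$ with $L_i\gtrsim N$. Let $S$ and $S'$ be the suprema of the slice areas for the two pairs. Lemma 5.2 gives
$$S\lesssim\frac{M_aM_c}{RN^{m-2}},\qquad S'\lesssim\frac{M_{a'}M_{c'}}{RN^{m-2}}.\tag{5.3}$$

Let $I$ be the set of the remaining $2k-2$ indices. If $F_0,\dots,F_n\ge0$ have $L^2$ norm $1$, then
$$\Big(\int_B\prod_{i=0}^nF_i\Big)^2\le\int_B\prod_{i\ne a,c}F_i^2\cdot\int_BF_a^2F_c^2\lesssim S\cdot S'\prod_{i\in I}M_i\min(L_i,R).\tag{5.4}$$
In the first factor we integrated over the slices of $(a,c)$. In the second we integrated over the slices of $(a',c')$ and then over $\zeta_i$ for $i\in I$, using $|\xi_i-\xi_a|<4R$. By duality, (5.3) and (5.4) give $\kappa\lesssim1$. This finishes the proof if $L\sim N$.

If $L\ll N$, we must improve (5.4) by a factor $L/N$, or $\mu\le N^{m-k}$ by a factor $(L/N)^{1/2}$. Now $\xi_0$ and one input frequency have size $\sim N$, all others are $O(L)$, and $R\sim N$. Each of our two pairs contains exactly one of the two large frequencies.

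- If $k\ge2$, then $I$ is nonempty and $\min(L_i,R)\lesssim(L/N)R$ for $i\in I$.
- If $k=1$ and $L_2\le L$, then $\mu\le(L/N)N^{m-1}$.
- If $k=1$ and $L_2=N$, then $\sigma_0-\sigma_1+\sigma_2-\sigma_3=\xi_0^m+\xi_2^m-O(L^m)\gtrsim N^m$. So $M_i\gtrsim N^m$ for some $i$. For the pair containing $i$, the denominator in Lemma 5.2 is $\gtrsim N^m/L$, which improves (5.3) by $L/N$. ∎

### 5.4. Summation

Put $\lambda=\max(1,R)$, which is an integer, and $P=\prod_{i=1}^n\min(L_i,\lambda)$. Passing from $L^q$ to $E$ will cost a factor $P^{1/q-1/p}$. The next lemma shows that the gain absorbs this cost.

**Lemma 5.5.** *There is $\delta=\delta(j,p,q)>0$ such that $P^{1/q-1/p}A_q\lesssim(\Lambda M_0)^{-\delta}$.*

*Proof.* Let $\gamma=\frac12-\frac q{2p}\in[0,\frac12)$. By (5.2) and Lemma 5.3, it suffices to bound $P^\gamma A_2$ by a negative power of $\Lambda M_0$. We have
$$P^\gamma A_2=\kappa V,\qquad V=P^\gamma\Big(\frac RN\Big)^{k-2}\Big(\frac{L_0}{L_1\cdots L_n}\Big)^{j/2}.$$

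For a narrow block, $\lambda\le N$, and $\lambda^2\le\Lambda$ because $j\ge2$. Hence
$$V\lesssim\lambda^{k+1/2}\,\frac NR\,N^{-kj}=\Lambda^{-1}\lambda^{3/2}(\lambda N^{-j})^{k-1}\le\Lambda^{-1/4}.$$

For a wide block, $\gamma-\frac j2\le-\frac12$ gives
$$V\lesssim N^{j/2}\prod_{i=1}^nL_i^{\gamma-j/2}\le N^\gamma L^{-1/2},$$
so $\kappa V\lesssim N^{\gamma-1/2}\sim\Lambda^{-q/(2jp)}$ by Lemma 5.4.

In both cases $\kappa V\lesssim\Lambda^{-q/(2jp)}$ and $V\lesssim\Lambda$. The latter, with Lemma 5.4, also gives $\kappa V\lesssim\Lambda^3M_0^{-1/2}$. A geometric mean of the two bounds for $\kappa V$, with small weight on the second, proves the claim. ∎

*Proof of Proposition 5.1.* We replace all Fourier transforms by their absolute values. Since $\langle\xi_0\rangle^{s-s_q}\lesssim\sum_{i\ge1}\langle\xi_i\rangle^{s-s_q}$, we may assume $s=s_q$. It then suffices to show, for $F_i\ge0$ with $\|F_i\|_E\le1$, that
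$$\Big\|\sum_Bw_BT_B(F_1,\dots,F_n)\Big\|_E\lesssim1,\qquad w_B=\mu\Big(\frac{L_0}{L_1\cdots L_n}\Big)^{s_q}M_0^{b'}(M_1\cdots M_n)^{-b}.\tag{5.5}$$

Fix $B$ and partition the $\xi_0$-axis into the intervals $J=[\nu\lambda,(\nu+1)\lambda)$, $\nu\in\mathbb Z$. If $\xi_0\in J$, then by (5.1) every $\xi_i$ lies in the concentric interval $9J$. Let $F_i^J$ be the restriction of $F_i$ to the set where $\xi\in9J$ and $L_i\le\langle\xi\rangle<2L_i$. Its $\xi$-support lies in $O(\min(L_i,\lambda))$ unit intervals, so (1.1) gives
$$\|1_JT_B(F_1,\dots,F_n)\|_E\le\|T_B\|_q\prod_i\|F_i^J\|_{L^q}\lesssim P^{1/q-1/p}\|T_B\|_q\,\|F_1^J\|_E .$$

We sum the $p$th powers over $J$, using the bounded overlap of the intervals $9J$. By (4.1),
$$w_B\|T_B\|_q=M_0^{2\varepsilon}(M_1\cdots M_n)^{-\varepsilon}A_q .$$
For $3\varepsilon\le\delta$, Lemma 5.5 therefore yields
$$\|w_BT_B(F_1,\dots,F_n)\|_E\lesssim(\Lambda M_0\cdots M_n)^{-\varepsilon}\,\|1_{L_1\le\langle\xi\rangle<2L_1}F_1\|_E.\tag{5.6}$$

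Now fix $\Lambda,M_0,\dots,M_n$ and sum over $L_0,\dots,L_n$. For wide blocks all $L_i\lesssim\Lambda$, so there are $O(\log^{n+1}(2\Lambda))$ of them, and we use the triangle inequality. For narrow blocks all $L_i$ are comparable, so each value of $L_0$ and each value of $L_1$ occurs $O(1)$ times. Their outputs thus have boundedly overlapping supports, and we may sum the $p$th powers of (5.6).

The total is $\lesssim\log^{n+1}(2\Lambda)\,(\Lambda M_0\cdots M_n)^{-\varepsilon}$. This is summable over dyadic $\Lambda,M_0,\dots,M_n$, which proves (5.5). ∎

## 6. Proofs of the well-posedness results

*Proof of Theorem 3.2.* Solutions are understood in the sense of Duhamel's formula. Put
$$\Theta v=\psi(t)U(t)v_0-i\psi(t/T)\int_0^tU(t-t')\mathcal N(v)(t')\,dt' .$$
The first term has $X^{s,b}$ norm less than $C\rho$. By Lemma 4.1 and Proposition 5.1, on the ball of radius $2C\rho$ in $X^{s,b}$ we have
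$$\|\Theta v-\Theta w\|_{X^{s,b}}\le C_\rho T^\varepsilon\|v-w\|_{X^{s,b}},\tag{6.1}$$
$$\|\Theta v\|_{X^{s+m,b}}\le C\|v_0\|_{E^{s+m}}+C_\rho T^\varepsilon\|v\|_{X^{s+m,b}}.\tag{6.2}$$
Choose $T\le1$ with $C_\rho T^\varepsilon\le\frac12$. Then $\Theta$ is a contraction of the ball, and its fixed point is a Lipschitz function of $v_0$. Since $\Theta$ is a continuous real polynomial in $(v_0,v)$, the implicit function theorem shows that this function is real analytic.

Any two solutions in $X^{s,b}_T$ with the same data satisfy (6.1) in $X^{s,b}_{T'}$ for $T'\le T$, with $T'$ in place of $T$ and a constant depending on their norms. They therefore agree for a short time. Repeating the argument in steps of fixed length gives uniqueness on $[-T,T]$.

If $v_0\in E^{s+m}$, then (6.2) bounds the Picard iterates in $X^{s+m,b}$. By Fatou's lemma and (1.2), $v\in X^{s+m,b}\subset C(\mathbb R;H^m)$. The equation then gives $\partial_tv\in C([-T,T];L^2)$, so $v$ is regular. ∎

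*Proof of Theorem 3.1.* By Lemma 2.3, $\mathcal G_-$ maps the ball of data into a bounded subset of $E^s$. Apply Theorem 3.2 to the equation of Proposition 2.2 with $v_0=\mathcal G_-u_0$, and set $u=\mathcal G_+v$. Statements (1) and (2) follow from Theorem 3.2 and Lemma 2.3.

If $u_0\in E^{s+m}$, then $v_0\in E^{s+m}$ by Lemma 2.3. Hence $v$ and $u$ are regular, and $u$ solves (2.1) by Proposition 2.2. ∎

## Appendix A. The first two cubic symbols

Sections 2.1 and 2.2 also apply to $j=1$. There $\Psi=1$, and the symbols $-\xi_0$ and $-\xi_2$ give the familiar terms $i\partial_x(|u|^2u)$ and $-iv^2\partial_x\bar v$.

For $j=2$,
$$\Psi=2\xi_1^2+\xi_2^2+2\xi_3^2+3\xi_1\xi_3-\xi_1\xi_2-\xi_2\xi_3 ,$$
and $-\xi_2\Psi$ is the symbol of
$$iv^2\bar v_{xxx}+2ivv_x\bar v_{xx}+4ivv_{xx}\bar v_x+3iv_x^2\bar v_x .$$
Both cases agree with the equations listed in [1, Appendix A].
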